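\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{Subexponential groups and repeated splitting of gropes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K40, 57R65, 57R42}
\keywords{$4$--manifolds, capped gropes, grope splitting, subexponential growth}

\begin{document}

\begin{abstract}
We give a short proof of the $\pi_1$--null disk theorem for groups of subexponential growth, in the form stated by Krushkal and Quinn. A single splitting, which ignores the group, is applied repeatedly. The ancestry of intersection points then does the work of dyadic labels, $n$--types and the removal of collisions, and a commutator identity does the work of transverse spheres.
\end{abstract}

\maketitle

Surgery and the s--cobordism theorem for topological $4$--manifolds rest on Freedman's disk embedding theorem \cite{F1,FQ}. The fundamental group enters at one point: inside a capped grope one needs an immersed disk whose double point loops are trivial. Freedman \cite{F2} found such disks for poly-(finite or cyclic) groups, and Stong \cite{S} gave an argument for polynomial growth. Freedman and Teichner \cite{FT} reached subexponential growth using linear height raising and colored link homotopy; their proof is corrected in the appendix to \cite{KQ}.

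Krushkal and Quinn \cite{KQ} gave a more elementary proof, based on the grope splitting of \cite{K1}. It appears to be the simplest one available. Krushkal \cite{K2} has recently iterated it, with its types and collisions, to treat groups of finite collision rank, which include the supramenable groups. In the other direction, the preprint \cite{O} announces that the conclusion fails for nonabelian free groups. Our purpose is to simplify the proof of the main result of \cite{KQ}.

\begin{theorem}
Let $\pi$ be a group of subexponential growth, $M$ a $4$--manifold and $\rho\colon\pi_1M\to\pi$ a homomorphism. For any properly immersed capped grope $G\to M$ of height at least $2$, there is a regular homotopy rel boundary from the total contraction of $G$ to an immersion whose double point loops all lie in $\ker\rho$.
\end{theorem}

As in \cite{KQ}, the grope may be modeled on any surface, and the proof also covers height $3/2$.

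The plan is due to Krushkal and Quinn. One splits the grope, counts to find a chain of intersections with trivial product, contracts the first branch of the chain, and pushes the resulting intersections along the chain until they can be returned to the base. The difficulty is that many intersections must follow the chain at once without running into each other. In \cite[2.3--2.6]{KQ} this is arranged by four splitting lemmas, for dyadic branches, labels, $n$--types and collisions. One must then check that a path in an abstract tree of types occurs in the grope.

We replace all of this by one operation: cut every cap into pieces containing one intersection point each. We repeat it a fixed number of times and remember where each new point came from. After $i$ steps along a chain, the intersections being pushed lie on caps with a common ancestor $i$ generations back, and this alone lets them take the next step together. There is a second saving. The surfaces being pushed may cross themselves, provided the loops are trivial, so null-homotopies suffice where \cite{KQ} constructs embedded transverse spheres. Beyond the basic language of gropes, we use only general position and the classification of immersed disks quoted in 1.4.

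\section{Definitions}

\subsection{Gropes}
We follow \cite[Chapter 2]{FQ} and \cite{KQ}. A \emph{model grope} is made from a surface $S\subset S\times I$ in finitely many steps. Each step replaces a disk by a punctured torus with two \emph{caps}, which are disks attached on opposite sides of the torus along curves meeting once. Later steps may be performed inside earlier caps. A cap together with whatever is later made of it is a \emph{subgrope}, and the two subgropes arising from one step are \emph{dual}. The \emph{bottom surface} of a subgrope is the one containing its boundary.

The modified $S$ is the \emph{base}, and a dual pair attached to the base is a \emph{branch}. Height at least $2$ means that no cap is attached directly to the base. The attaching curves of a branch $B$ have a punctured torus neighborhood $T$ in the base, and $T\cup B$ is contractible.

The \emph{thickening} is a regular neighborhood in $S\times I\times\mathbb R$. We call the last coordinate \emph{time}; the grope lies at time $0$. A \emph{proper immersion} is an immersion of the thickening, respecting boundaries, which is an embedding except for finitely many plumbings between caps. Small disks in the caps about the two preimages of a double point are called \emph{opposite sheets}, written $s$ and $\bar s$. All our constructions take place in the image of the thickening, which is smooth even if $M$ is not.

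\subsection{Contractions}
The time translates of a subgrope $H$ are disjoint. After a quarter turn in a collar of $\partial H$ they are attached along parallel curves on the surface below; these are the \emph{parallel copies} of $H$. To \emph{contract}, cut that surface along $\partial H$, glue in two parallel copies of $H$, and discard the dual of $H$. The result is again a properly immersed grope. Continuing until no caps remain gives a \emph{total contraction}. In the same way any subgrope can be contracted to a single cap.

\subsection{Lifts}
Suppose $G$ has $m$ branches. We will change nothing outside thickenings of the corresponding pieces $T\cup B$, so we disregard the rest of the base. Thus $S$ is a union of $m$ disks, and $G$ has $m$ contractible components.

Replace $\pi$ by the image of $\rho$, and let $\widetilde M\to M$ be the associated cover with deck group $\pi$. A \emph{lift} will mean a lift to $\widetilde M$ of one component of the grope. It is determined by the lift of the boundary circle. That circle never moves, so lifts keep their names as the grope is modified. If $s$ is a sheet on the component covered by $L$, write $Ls$ for the lift that $L$ meets at $s$. Then $Ls\bar s=L$.

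A double point is \emph{trivial} if it is the image of a double point of a single lift. Equivalently, both preimages lie in one component and the double point loop is in $\ker\rho$.

\subsection{Regular homotopy}
Each component of $G$ is contractible, so it determines a disk up to homotopy rel boundary. Every total contraction represents this class. Each of our modifications replaces a contractible piece of the grope by another with the same boundary, inside a contractible model thickening, so the class never changes.

We quote the following consequence of Smale--Hirsch theory \cite{H}; see also \cite[1.6]{FQ}. \emph{If two immersions of a disk in a smooth $4$--manifold agree near the boundary and are homotopic rel boundary, then they become regularly homotopic rel boundary after finitely many local kinks are added to one of them.} Indeed, the regular homotopy classes in a homotopy class form one orbit of $\pi_2V_{4,2}=\mathbb Z$, whose generators act by adding kinks.

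The double point of a kink is trivial. It therefore suffices to turn $G$, by modifications of the kind just described, into immersed disks with only trivial double points.

\section{Simple branches and splitting}

\subsection{Simple branches}
A branch is \emph{simple} if one of its two subgropes is a punctured torus $A$ with caps $C_1,C_2$ and the other is a cap $C_3$. We call the subscript the \emph{position} of the cap. A grope is simple if all its branches are.

\subsection{Pushing through a branch}
A \emph{meridian} of a surface is the boundary of a small normal disk. The next lemma takes place in the model, before plumbing. It is a homotopy version of the moves in \cite[2.1, 2.2]{KQ}, and the torus in its proof is the standard transverse torus used in \cite{FQ,FT}.

\begin{lemma}
Let $K$ be obtained from a simple branch $B$ by puncturing the interiors of some caps. Let $U$ be a regular neighborhood of $K$ in the thickening, and $T$ the punctured torus in which $U$ meets the base.
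\begin{enumerate}
\item If a cap $C$ is unpunctured, then $\partial T$ is null-homotopic in $U$.
\item If a cap $C$ is unpunctured, then the meridians of the other two caps are null-homotopic in $U\smallsetminus(T\cup B)$.
\item In any case, the meridians of all three caps are null-homotopic in $U\smallsetminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\partial A$ is a commutator of $\partial C_1$ and $\partial C_2$. So if $C$ is unpunctured, the boundary of any subgrope containing $C$ is null-homotopic in $K$. Since $\partial T$ is a commutator of $\partial A$ and $\partial C_3$, this proves (1).

Let $H,H'$ be dual subgropes attached to $F$, where $F$ is $T$ or $A$. The normal circle bundle of $F$, over a curve parallel to $\partial H'$, is a torus in $U$. It meets $T\cup B$ in just one point, on the bottom surface of $H$. Puncturing the torus there shows that in $U\smallsetminus(T\cup B)$
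\[
\text{meridian of the bottom surface of }H\ \simeq\ [\,\text{meridian of }F,\ \text{time translate of }\partial H'\,].
\]
The left side dies whenever either entry on the right does. It does not matter which meridian of a surface we use, since each surface in $T\cup K$ stays connected when its attaching curves are removed.

If $H'$ contains $C$, the second entry dies: translate in time a null-homotopy of $\partial H'$ in $K$. This proves (2) when $C$ is $C_1$ or $C_2$. When $C=C_3$ it kills the meridian of $A$, and the formula with $F=A$ then kills those of $C_1$ and $C_2$.

In $U\smallsetminus B$ the meridian of $T$ bounds a normal disk. The formula kills the meridians of $C_3$ and $A$, and then those of $C_1$ and $C_2$. This proves (3).
\end{proof}

\subsection{Splitting}
The following move is from \cite{K1}. Let $H,H'$ be dual subgropes attached to a surface $F$. In the bottom surface of $H$ take a separating arc that starts at the point $\partial H\cap\partial H'$, ends elsewhere on $\partial H$, and misses all sheets and higher attaching curves. Working in $S\times I$, add to $F$ a thin tube around the arc, removing the disks at its two feet and the strip of $H$ inside it. This cuts $H$ into two subgropes. Replace $H'$ by two parallel copies whose attaching curves pass on either side of the first foot. Each copy is dual to one half of $H$, so we again have a grope, with two dual pairs on $F$ in place of one.

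Our grope $G$ is easily made simple. In each branch contract one subgrope to a cap. Let $A$ be the bottom surface of the other, contract the subgropes attached to $A$ to caps, and split $A$ into punctured tori. Call the result $G_0$.

\begin{lemma}
The thickening of a properly immersed simple grope contains another one with the same boundary, in which each branch, cap and sheet has a \emph{parent} of the same kind in the old grope, so that:
\begin{enumerate}
\item taking parents respects containment and positions;
\item opposite sheets have opposite parents, and $Ls'=Ls$ if $s$ is the parent of $s'$;
\item all the sheets on any one new cap have the same parent.
\end{enumerate}
\end{lemma}

\begin{proof}
Undo the plumbings, and regard the old sheets and their parallel copies as marked disks in the model. In each branch do the following, in order.
\begin{itemize}
\item Split the caps in position 1 until each contains at most one marked disk.
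\item Do the same in position 2.
\item Split $A$, whose genus may have grown, into punctured tori.
\item Split the caps in position 3 until each contains at most one marked disk.
\end{itemize}
Each step is finite, because it duplicates only things dual to those being cut. No step spoils an earlier one, because a parallel copy has the same genus and markings as its original. So the new branches are simple, and each new cap contains at most one marked disk. The parent of a branch or cap is the one from which it was cut or copied.

Now restore the plumbings. Near each old double point the copies of $s$ meet the copies of $\bar s$, and there are no other double points. Declare $s$ to be the parent of every new sheet lying in a copy of $s$. The three properties follow.
\end{proof}

A new cap may still carry many sheets, since its marked disk meets every copy of the opposite one. So there is something to gain by splitting again.

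\subsection{Ancestors}
Apply Lemma 2.3 repeatedly to get $G_0,G_1,\dots,G_N$. For two branches, caps or sheets of $G_N$, write $x\sim_j y$ if they have the same ancestor in $G_j$. The lemma gives four rules.
\begin{enumerate}
\item[(A1)] Two caps are related by $\sim_j$ exactly when they have the same position on branches related by $\sim_j$.
\item[(A2)] For $j\ge1$, sheets lying on caps related by $\sim_j$ are related by $\sim_{j-1}$.
\item[(A3)] If $s\sim_j t$, then the caps containing $\bar s$ and $\bar t$ are related by $\sim_j$.
\item[(A4)] If $s\sim_j t$, then $Ls=Lt$, and $s,t$ are not opposite.
\end{enumerate}
For (A2), the ancestors of the sheets in $G_j$ lie on one cap, so they have one parent. For (A4), $s$ and $t$ have the same ancestor in $G_0$, and no sheet is its own opposite.

\section{Chains and subexponential growth}

Choose lifts $\Lambda_1,\dots,\Lambda_m$ of the components. For a sheet $s$ of $G_0$ on the $a$th component, we have $\Lambda_as=g(s)\Lambda_b$ for some $b$ and some $g(s)\in\pi$. Let $E$ be the finite set of these elements, and $E^r$ the set of their $r$--fold products. Subexponential growth gives an $r$ with $|E^r|<2^r$. Since $|E^{qr}|\le(2^r-1)^q$, we can fix $n\ge 1$ with
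\[
m\,|E^n|<2^n .
\]
This $n$ depends only on $G_0$. From now on we work in $G_N$ with $N=2n$.

A \emph{chain} is a sequence of sheets $s_1,\dots,s_k$ such that, for each $i<k$, the sheets $\bar s_i$ and $s_{i+1}$ lie on different caps of one branch. It is \emph{closed} if $Ls_1\cdots s_k=L$ for the lifts $L$ of the component containing $s_1$. The following count is that of \cite[Section 3]{KQ}, applied directly to the grope.

\begin{lemma}
Take a nonempty set of branches of $G_N$, and consider only the double points among them. If each of their caps has a sheet, then they contain a closed chain of length at most $N$.
\end{lemma}

\begin{proof}
Select one sheet on each cap. Fix a branch, and a lift $L=h\Lambda_a$ of its component. There are $3\cdot2^{n-1}$ chains of $n$ selected sheets that start on this branch. By Lemma 2.3(2), each carries $L$ to a lift $hg\Lambda_b$ with $g\in E^n$, and there are fewer than $2^n$ such lifts. So two different chains satisfy $Ls_1\cdots s_n=Lt_1\cdots t_n$.

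Let $i$ be the first index with $s_i\ne t_i$. These are distinct selected sheets on one branch, so they lie on different caps. Hence $\bar s_n,\dots,\bar s_i,t_i,\dots,t_n$ is a chain, and it is closed.
\end{proof}

\section{Proof of the theorem}

We discard the branches of $G_N$ one at a time. The remaining branches never move, and a sheet counts only while both branches through its double point remain. We maintain the following condition, which holds at the start.
\begin{itemize}
\item[$(*)$] The base is generically immersed and has only trivial double points. It meets the remaining branches only in their attaching curves, and near these curves it is unchanged.
\end{itemize}
When no branches remain, the base consists of the disks required in 1.4.

While a branch is being removed, we also allow the base to have \emph{crossings}. These are transverse intersections with the interiors of caps, away from the double points. Sheets are always taken small enough to miss the crossings, and null-homotopies are always perturbed to generic immersions.

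\subsection{Neighborhoods of related caps}
For a cap $C$ on a branch $B$, let $K_C$ be $B$ with the interiors of the sheets on its other two caps removed.

\begin{lemma}
Let $s$ be a sheet of $G_N$ and let $j\ge1$. Let $\mathcal C$ be a set of remaining caps, each related by $\sim_j$ to the cap containing $s$. Then the complexes $K_C$, for $C\in\mathcal C$, have disjoint embedded regular neighborhoods $U_C$ in $M$. Besides the model piece $T\cup B$, the grope meets $U_C$ only in
\begin{enumerate}
\item small disks in the base around the crossings on $B$, and
\item small disks in caps related by $\sim_{j-1}$ to the cap containing $\bar s$.
\end{enumerate}
If $U_C$ is lifted along with a lift $L$ of the component containing $B$, then the disks in {\rm(2)} belong to $Ls$.
\end{lemma}

\begin{proof}
By (A1) the caps in $\mathcal C$ lie on different branches. By (A2) every sheet $t$ on them satisfies $t\sim_{j-1}s$, so by (A4) no two of these sheets are opposite. They are the only sheets left in the $K_C$. Hence these complexes are embedded and disjoint, and so are thin neighborhoods of them.

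The rest of the grope meets such a neighborhood only near the crossings and in the sheets $\bar t$ with $t\subset C$. Rules (A3) and (A4) give the assertions about the latter.
\end{proof}

\subsection{Removing a branch}
Suppose $(*)$ holds and some branch remains. If a cap $C$ of a branch $B$ has no sheets, then $K_C$ is embedded, and a thin neighborhood of it meets only $T\cup B$. Discard $B$, and replace $T$ by a disk in this neighborhood using Lemma 2.2(1). The neighborhood lifts along with $B$, so the new double points are trivial and $(*)$ still holds.

Otherwise Section 3 provides a closed chain $s_1,\dots,s_k$ with $k\le N$. Let $L_0$ be a lift of the component containing $s_1$, and put $L_i=L_0s_1\cdots s_i$, so that $L_k=L_0$. We use the chain only as a pattern in $G_N$, so it does not matter if it revisits the branch about to be discarded. For $i=1,\dots,k$ in turn we arrange the following.
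\begin{itemize}
\item[$(*_i)$] Condition $(*)$ holds except for crossings. Each crossing lies on a cap related by $\sim_{N-i}$ to the cap containing $\bar s_i$, and is the image of an intersection of the base of $L_0$ with a cap of $L_i$.
\end{itemize}

\emph{The first step.} Let $C$ be the cap containing $s_1$, and $B$ its branch. Apply Lemma 4.1 with $s=s_1$, $j=N$ and $\mathcal C=\{C\}$. Discard $B$, and replace $T$ by a disk in $U_C$ using Lemma 2.2(1). The double points of this disk are trivial, because $U_C$ lifts along with $L_0$. The disk meets the remaining branches only in the disks of Lemma 4.1(2). This gives $(*_1)$.

\emph{From $(*_i)$ to $(*_{i+1})$, for $i<k$.} By (A1), all crossings are on caps in the position of $\bar s_i$. The sheet $s_{i+1}$ lies on the same branch as $\bar s_i$, in a different position. Let $\mathcal C$ consist of the caps in this second position on the branches that have crossings. By (A1) again, they are related by $\sim_{N-i}$ to the cap containing $s_{i+1}$. So Lemma 4.1 applies with $s=s_{i+1}$ and $j=N-i\ge1$.

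Each crossing lies in some $U_C$, on a cap other than $C$. Cut a small disk around it out of the base. The boundary is a meridian of that cap, and by Lemma 2.2(2) we can fill it with a disk in $U_C\smallsetminus(T\cup B)$.

To see what the new disks meet, lift $U_C$ along with $L_i$. By $(*_i)$, all the disks of Lemma 4.1(1) then belong to $L_0$, and hence so do their replacements. The new disks avoid $T$, so the new double points of the base are all double points of $L_0$, and are trivial. The new crossings lie in the disks of Lemma 4.1(2), which belong to $L_is_{i+1}=L_{i+1}$. This gives $(*_{i+1})$.

\emph{The last step.} Assume $(*_k)$. For each branch $B$ with crossings, let $K$ be $B$ with the interiors of all its sheets removed. These complexes have disjoint embedded neighborhoods $U$, which meet the grope only in $T\cup B$ and in small disks around the crossings. Using Lemma 2.2(3), replace a small disk around each crossing by a disk in $U\smallsetminus B$. No crossings remain.

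The new disks may meet $T$. However, if $U$ is lifted along with $L_k$, then $T$ belongs to $L_k$ and every other piece of the base in $U$ belongs to $L_0$. Since $L_k=L_0$, all the new double points are trivial. The new disks miss the attaching curves, so $(*)$ holds again, with one branch fewer.

There are finitely many branches, so repeating this removes them all. By 1.4 the theorem follows. \qed

\end{document}
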